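\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\supp}{\mathop{\mathrm{supp}}}
\providecommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1. }}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\title[Optimal local boundedness without iteration]{Optimal local boundedness under $(p,q)$-growth, a proof without iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hirsch and Sch\"affner that quasi-minimizers of scalar convex integral functionals with $(p,q)$-growth are locally bounded if $\frac1p-\frac1q\leq\frac1{n-1}$. A level and a radius are selected by minimizing a function of one real variable, and a single comparison function then gives the result. The method also yields the version with data in Lorentz spaces and the a priori estimate.
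\end{abstract}

\section{Introduction and main result}

This note is about local boundedness for the functional
\begin{equation}\label{eq:int}
\mathcal F(u,\Omega):=\int_\Omega f(x,\nabla u)\,dx,
\end{equation}
where $\Omega\subset\R^n$, $n\geq2$, is a bounded domain and $f(x,z)$ grows at least like $|z|^p$ and at most like $|z|^q$. For $p=q$ the theory is classical \cite{GG82,Giu}. For $1<p<n-1$ and $\frac1p-\frac1q>\frac1{n-1}$, minimizers can be unbounded, see \cite{G87,H92,Mar91}. Hirsch and Sch\"affner \cite{HS21} proved that they are locally bounded when $\frac1p-\frac1q\leq\frac1{n-1}$. Our purpose is to give a simpler proof of their theorem. We first fix the setting.

\begin{definition}\label{def}
Let $Q\geq1$. A function $u\in W^{1,1}_{\rm loc}(\Omega)$ is a \emph{$Q$-minimizer} of \eqref{eq:int} if every compactly supported $\varphi\in W^{1,1}(\Omega)$ satisfies
\[
\mathcal F(u,\supp\varphi)<\infty\quad\mbox{and}\quad\mathcal F(u,\supp\varphi)\leq Q\,\mathcal F(u+\varphi,\supp\varphi).
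\]
A \emph{quasi-minimizer} is a $Q$-minimizer for some $Q$, and a \emph{local minimizer} is a $1$-minimizer.
\end{definition}

As in the proof in \cite{HS21}, we read $\supp\varphi$ as the set $\{\varphi\neq0\}$. The appendix shows that the results also hold if $\supp\varphi$ is taken to be the closed support. For $Q=1$ the two readings agree.

\begin{assumption}\label{ass}
The integrand $f:\Omega\times\R^n\to\R$ is a Carath\'eodory function, convex in the second variable, and there is $L\geq1$ such that for almost every $x\in\Omega$ and every $z\in\R^n$
\[
|z|^p\leq f(x,z)\leq L(|z|^q+1).
\]
\end{assumption}

\begin{theorem}[\cite{HS21}]\label{T}
Let $n\geq2$ and let Assumption~\ref{ass} hold with $1\leq p\leq q<\infty$ and
\begin{equation}\label{eq:pq}
\frac1q\geq\frac1p-\frac1{n-1}.
\end{equation}
Then every quasi-minimizer of \eqref{eq:int} belongs to $L^\infty_{\rm loc}(\Omega)$.
\end{theorem}

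\begin{remark}
In \cite{HS21} it is also assumed that $f(x,2z)\leq\mu+Lf(x,z)$. We do not use this condition. That it can be dropped was shown by Cianchi and Sch\"affner \cite{CS24}. The more general result \cite[Theorem~2]{HS21}, which allows unbounded data and includes an a priori estimate, is proved in Section~\ref{sec:general}.
\end{remark}

We now compare with earlier work. Before \cite{HS21}, local boundedness was known with $n$ in place of $n-1$ in \eqref{eq:pq}, see \cite{FS90,CMM15}. The gain of one dimension comes from an idea of Bella and Sch\"affner \cite{BS21}: a radial cut-off function adapted to $u$ gives access to the Sobolev inequality on spheres. In \cite{HS21} this cut-off solves a one-dimensional variational problem. A truncation argument, hole filling and an absorption lemma then give a Caccioppoli inequality for all levels and radii. The proof ends with a De Giorgi iteration, in which the case of equality in \eqref{eq:pq} and the case $p=n$ are treated separately. The result was extended to obstacle problems in \cite{DG22} and to Orlicz growth in \cite{CS24}. The latter paper also proceeds by a Caccioppoli inequality and De Giorgi's method, but it uses a more robust cut-off, modelled on \cite{BC16,KRS25}, which varies only on a set of good radii. We use this kind of cut-off, and Lemma~\ref{L:cutoff} below is not new (see also \cite[Lemma~3.1]{BGS26}). The comparison function $u-\eta^q(u-k)_+$ is the one of \cite{HS21}, without the truncation.

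\smallskip

The simplification lies in the rest of the argument. Let $E(t)$ be the energy of $u$ in $B_{1-t}\cap\{u>k+t\}$. If $u$ is unbounded above in $B_{1/2}$, then $E(t)/(\frac12-t)^N$ has a minimum on $[0,\frac12)$. At a minimum point the energy is very small, and most of it survives a further step from $t$ to $t+h$. Flattening $u$ on the smaller set therefore saves most of the energy at a cost of higher order, which a quasi-minimizer does not allow. This one choice of $t$ replaces hole filling, the absorption lemma and the De Giorgi iteration, and it treats the whole range \eqref{eq:pq} at once. Extremal choices of this type are familiar from point selection in geometric analysis \cite{Sch84} and from Ekeland's principle \cite{E74}. For uniformly elliptic equations, Tilli \cite{T06} avoided iteration in another way, by a differential inequality.

\smallskip

Section~\ref{sec:prelim} contains two short lemmata and some facts on rearrangements. Theorem~\ref{T} is proved in Section~\ref{sec:proof}, using only Section~\ref{sec:lemmata}. Section~\ref{sec:general} treats data in Lorentz spaces and the a priori estimate.

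\section{Preliminary results}\label{sec:prelim}

We write $B_r$ for the open ball of radius $r$ about the origin and $S_r$ for its boundary. Constants $c$ depend only on $n,p,q,L,Q$ and may change from line to line.

\subsection{Preliminary lemmata}\label{sec:lemmata}

Let $m\in[1,p]$ satisfy $\frac1q\geq\frac1m-\frac1{n-1}$. For Theorem~\ref{T} we take $m=p$, and in Section~\ref{sec:general} we take the smallest such $m$. We use two standard inequalities (see \cite{AF,Heb}), for radii $r\in[\frac12,2]$. The first is the Sobolev inequality on spheres,
\begin{equation}\label{sob:sphere}
\|w\|_{L^q(S_r)}\leq c\|w\|_{W^{1,m}(S_r)}.
\end{equation}
The second is the Sobolev--Poincar\'e inequality: if $w\in W^{1,p}(B_r)$ vanishes on at least half of $B_r$, then
\begin{equation}\label{sob:ball}
\|w\|_{W^{1,p}(B_r)}+\|w\|_{L^{\kappa p}(B_r)}\leq c\|\nabla w\|_{L^p(B_r)},\qquad\kappa:=\frac n{n-1}.
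\end{equation}

\begin{lemma}\label{L:cutoff}
Let $\frac12\leq r<r+h\leq2$ and $w\in W^{1,m}(B_{r+h})$. There is a Lipschitz function $\eta:\R^n\to[0,1]$ with $\eta=1$ in $B_r$, $\eta=0$ outside $B_{r+h}$ and
\[
\int_{B_{r+h}}|w|^q|\nabla\eta|^q\leq ch^{-2q}\|w\|_{W^{1,m}(B_{r+h})}^q.
\]
\end{lemma}

\begin{proof}
Put $W:=\int_{B_{r+h}}(|w|^m+|\nabla w|^m)$. Let $I$ be the set of $s\in(r,r+h)$ for which $w\in W^{1,m}(S_s)$ and $\|w\|^m_{W^{1,m}(S_s)}\leq2W/h$. By Fubini's theorem and Chebyshev's inequality, $|I|\geq h/2$. Define $\eta(x):=|I\cap(|x|,\infty)|/|I|$. Then $|\nabla\eta(x)|\leq\frac2h\chi_I(|x|)$ almost everywhere, and \eqref{sob:sphere} gives
\[
\int_{B_{r+h}}|w|^q|\nabla\eta|^q\leq\Bigl(\frac2h\Bigr)^q\int_I\int_{S_s}|w|^q\,ds\leq ch^{1-q}\Bigl(\frac Wh\Bigr)^{q/m}\leq ch^{-2q}W^{q/m}.\qedhere
\]
\end{proof}

Given a $Q$-minimizer $u$, we set
\[
F:=f(\cdot,\nabla u),\qquad\theta:=1-\frac1{4Q}.
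\]
If $B_2\Subset\Omega$ and $f(x,z)\geq|z|^p$, then Definition~\ref{def} gives $F\in L^1(B_2)$, and hence $u\in W^{1,p}(B_2)$. The next lemma is the only place where we compare $u$ with another function.

\begin{lemma}\label{L:compare}
Let $f$ be a Carath\'eodory function, convex in $z$, with $|z|^p\leq f(x,z)\leq L|z|^q+G(x)$. Let $u$ be a $Q$-minimizer and $B_2\Subset\Omega$. For $k\leq k'$ and $\frac12\leq r<r+h\leq2$ set
\[
A:=B_{r+h}\cap\{u>k\},\qquad D:=B_{r+h}\cap\{u>k'\},\qquad A':=B_r\cap\{u>k'\}.
\]
If $\int_{A'}F\geq\theta\int_AF$, then
\[
\int_AF\leq c\Bigl(h^{-2q}\|(u-k)_+\|^q_{W^{1,m}(B_{r+h})}+\int_DG\Bigr).
\]
\end{lemma}

\begin{proof}
Let $w:=(u-k')_+$, take $\eta$ from Lemma~\ref{L:cutoff}, and put $\varphi:=-\eta^qw$. Then $A'\subset\{\varphi\neq0\}\subset D\subset A$. On $\{\varphi\neq0\}$ we have $\nabla(u+\varphi)=(1-\eta^q)\nabla u+\eta^q(-qw\nabla\eta/\eta)$, so by convexity
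\begin{equation}\label{eq:convex}
f(x,\nabla(u+\varphi))\leq(1-\eta^q)F+Lq^qw^q|\nabla\eta|^q+G.
\end{equation}
Since $\eta=1$ on $A'$ and $F,G\geq0$, quasi-minimality gives
\begin{equation}\label{eq:test}
\int_{A'}F\leq Q\int_{A\setminus A'}F+Q\int_D\bigl(Lq^qw^q|\nabla\eta|^q+G\bigr).
\end{equation}
By hypothesis, the left-hand side is at least $\frac34\int_AF$ and the first term on the right is at most $\frac14\int_AF$. The claim follows from Lemma~\ref{L:cutoff}, because the $W^{1,m}$-norm of $w$ is at most that of $(u-k)_+$.
\end{proof}

\subsection{Rearrangements and Lorentz spaces}\label{sec:lorentz}

This subsection is needed only in Section~\ref{sec:general}. For a measurable $b\geq0$ on a set $O$, let $b^*$ be its non-increasing rearrangement. Then
\[
\|b\|_{L^{n,1}(O)}:=\int_0^{|O|}s^{\frac1n-1}b^*(s)\,ds,
\]
and the norm of $L^{n,1}(\log L)^{\frac{n-1}n}(O)$ is obtained by inserting the factor $(1+|\log s|)^{\frac{n-1}n}$ in the integral.

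Let $p\leq n$ and $V:=|B_2|$. For $0<s\leq V$ put
\[
\psi(s):=s^{\frac1n-\frac1p}\quad\mbox{if $p<n$},\qquad\psi(s):=\bigl(1+\log(V/s)\bigr)^{\frac{n-1}n}\quad\mbox{if $p=n$}.
\]
We recall the Sobolev inequality $\|w\|_{L^{np/(n-p)}}\leq c\|w\|_{W^{1,p}}$ for $p<n$ and Trudinger's inequality $\int\exp\bigl((|w|/(c\|w\|_{W^{1,n}}))^\kappa\bigr)\leq c$ for $p=n$, both on $B_r$ with $r\in[\frac12,2]$ (see \cite{AF}). By Chebyshev's inequality they give a constant $c_1$ such that
\begin{equation}\label{eq:level}
\bigl|\{x\in B_r:|w(x)|>c_1\psi(s)\|w\|_{W^{1,p}(B_r)}\}\bigr|\leq s\qquad\mbox{for $0<s\leq V$}.
\end{equation}

For $0\leq b\in L^p(B_2)$ define
\[
\omega(s):=\int_0^s(b^*)^p,\qquad[b]:=\int_0^V\psi(s)s^{\frac1p-1}b^*(s)\,ds.
\]
Then $\int_Db^p\leq\omega(|D|)$ for measurable $D\subset B_2$. The quantity $[b]$ equals $\|b\|_{L^{n,1}(B_2)}$ if $p<n$, and it is comparable to the norm in $L^{n,1}(\log L)^{\frac{n-1}n}(B_2)$ if $p=n$. For $y>0$ let
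\[
\sigma(y):=\max\{s\in(0,V]:\omega(s)\leq y^p\},\qquad\Psi(y):=\psi(\sigma(y)).
\]
The function $\Psi$ is positive and non-increasing, and
\begin{equation}\label{eq:Psi}
Y\Psi(Y)\leq\int_0^Y\Psi(y)\,dy\leq[b]+cY\qquad\mbox{for all $Y>0$}.
\end{equation}
Indeed, $\Psi(y)=\psi(V)$ for $y^p\geq\omega(V)$. For smaller $y$ we substitute $y=\omega(s)^{1/p}$ on the interval where $b^*>0$. There $\omega(s)\geq s\,b^*(s)^p$, so $(\omega^{1/p})'(s)\leq s^{\frac1p-1}b^*(s)$, and this part of the integral is at most $[b]$.

\section{Proof of Theorem~\ref{T}}\label{sec:proof}

We may assume $p<q$, since for $p=q$ we can enlarge $q$ slightly and double $L$. The hypotheses are invariant under passing from $u$ to $\pm u(x_0+R\,\cdot)/R$, with the corresponding change of $f$. So we assume $B_2\Subset\Omega$ and show that $u$ is bounded above in $B_{1/2}$.

For $k\geq0$ and $t\in[0,\frac12]$ set
\[
A_t:=B_{1-t}\cap\{u>k+t\},\qquad E(t):=\int_{A_t}F,\qquad w_t:=(u-k-t)_+.
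\]
Both $|A_0|$ and $E(0)$ tend to zero as $k\to\infty$. We only consider $k$ so large that $|A_0|\leq\frac12|B_{1/2}|$. Then \eqref{sob:ball} and $|\nabla u|^p\leq F$ give
\begin{equation}\label{eq:wt}
\|w_t\|_{W^{1,p}(B_{1-t})}+\|w_t\|_{L^{\kappa p}(B_{1-t})}\leq cE(t)^{1/p}.
\end{equation}
In particular, $E(\frac12)=0$ implies $u\leq k+\frac12$ in $B_{1/2}$. Suppose therefore that $E(\frac12)>0$. We show that this is impossible for large $k$.

\step 1 Choice of level and radius.

Let $N:=\frac{npq}{q-p}$. The function $E$ is non-increasing and right-continuous, hence lower semicontinuous. Moreover, $E(t)/(\frac12-t)^N\to\infty$ as $t\uparrow\frac12$. Thus this quotient attains its minimum over $[0,\frac12)$ at some point $t$. Put $h:=(1-\theta^{1/N})(\frac12-t)$. Comparing the value at $t$ with the values at $t+h$ and at $0$, we obtain
\begin{equation}\label{eq:choice}
E(t+h)\geq\theta E(t)\qquad\mbox{and}\qquad E(t)\leq ch^NE(0).
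\end{equation}

\step 2 Comparison.

By the first inequality in \eqref{eq:choice}, Lemma~\ref{L:compare} applies with $A=A_t$, $A'=A_{t+h}$, $m=p$ and $G=L$. On $D$ we have $w_t>h$, so $|D|\leq ch^{-\kappa p}E(t)^\kappa$ by \eqref{eq:wt}. Using \eqref{eq:wt} for the other term as well, we get
\[
E(t)\leq c\bigl(h^{-2q}E(t)^{q/p}+h^{-\kappa p}E(t)^\kappa\bigr).
\]
Divide by $E(t)>0$ and insert the second inequality in \eqref{eq:choice}. Since $h\leq1$, $N(\frac qp-1)\geq2q$ and $N(\kappa-1)\geq\kappa p$, the powers of $h$ drop out:
\[
1\leq c\bigl(E(0)^{\frac qp-1}+E(0)^{\kappa-1}\bigr).
\]
Here $c$ does not depend on $k$, while $E(0)\to0$ as $k\to\infty$. This is a contradiction, and Theorem~\ref{T} is proved.\qed

\section{Data in Lorentz spaces and the a priori estimate}\label{sec:general}

We now prove \cite[Theorem~2]{HS21}, again without the doubling condition. Our $b$ is the function $g^{1/(p-1)}$ of that paper.

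\begin{assumption}\label{assgeneral}
The integrand $f$ is a Carath\'eodory function, convex in the second variable, and there are $L\geq1$ and $0\leq b\in L^p(\Omega)$ such that for almost every $x\in\Omega$ and every $z\in\R^n$
\[
|z|^p-b(x)^p\leq f(x,z)\leq L|z|^q+b(x)^p.
\]
\end{assumption}

\begin{theorem}[\cite{HS21}]\label{T1}
Let $n\geq2$ and let Assumption~\ref{assgeneral} hold with $1\leq p<q<\infty$ and
\[
\e:=\min\Bigl\{\frac1q+\frac1{n-1},1\Bigr\}-\frac1p\geq0.
\]
Suppose that $b\in L^{n,1}(\Omega)$ if $p<n$, and that $b\in L^{n,1}(\log L)^{\frac{n-1}n}(\Omega)$ if $p=n$. Then every $Q$-minimizer $u$ of \eqref{eq:int} is locally bounded. If $\e>0$ and $p<n$, then for every ball $B_R(x_0)\Subset\Omega$
\begin{equation}\label{est:T1}
\|u\|_{L^\infty(B_{R/2}(x_0))}\leq c\bigl(RU_R+RU_R^{1+\beta}+\|b\|_{L^{n,1}(B_R(x_0))}\bigr),
\end{equation}
where $\beta:=\frac1\e(\frac1p-\frac1n)(1-\frac pq)$ and $U_R:=R^{-\frac np}\bigl(R^{-1}\|u\|_{L^p(B_R(x_0))}+\|\nabla u\|_{L^p(B_R(x_0))}\bigr)$.
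\end{theorem}

\begin{proof}
For $p>n$ the claim follows from Morrey's embedding, so let $p\leq n$. As before, we assume $B_2\Subset\Omega$ and bound $u$ from above in $B_{1/2}$. We replace $f$ by $f+b^p$, which preserves $Q$-minimality because $Q\geq1$. Then Lemma~\ref{L:compare} applies with $G=2b^p$ and $\frac1m=\frac1p+\e$. By H\"older's inequality, its conclusion implies
\begin{equation}\label{eq:compare2}
\int_AF\leq c_2\bigl(h^{-2q}|A|^{q\e}\|(u-k)_+\|^q_{W^{1,p}(B_{r+h})}+\omega(|D|)\bigr)
\end{equation}
with a constant $c_2\geq1$.

\step 1 Local boundedness.

We claim that there is $c_*=c_*(n,p,q,L,Q)>0$ with the following property. If $k\geq0$ and $a,Y>0$ satisfy
\begin{equation}\label{eq:small}
|B_1\cap\{u>k\}|\leq a\leq\tfrac12|B_{1/2}|,\qquad\int_{B_1\cap\{u>k\}}F\leq Y^p,\qquad a^{q\e}Y^{q-p}\leq c_*,
\end{equation}
then $u\leq k+c([b]+Y)$ in $B_{1/2}$. This gives local boundedness, because \eqref{eq:small} holds if we take $a=\frac12|B_{1/2}|$, then $Y$ small, and then $k$ large.

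Let $P:=\int_0^Y\Psi$, which is finite by \eqref{eq:Psi}, and let $M>0$ be a constant fixed below. For $t\in[0,\frac12]$ set
\[
A_t:=B_{1-t}\cap\{u>k+MPt\},\qquad y(t):=\Bigl(\int_{A_t}F\Bigr)^{1/p},\qquad w_t:=(u-k-MPt)_+.
\]
By \eqref{sob:ball}, $\|w_t\|_{W^{1,p}(B_{1-t})}\leq c\,y(t)$. With $\alpha:=\frac{q-p}{2q}$ and $\delta:=(2c_2)^{-1/p}$ define
\[
\Theta(y):=\frac14\Bigl(\frac yY\Bigr)^\alpha+\frac1{4P}\int_0^{\delta y}\Psi.
\]
This function is continuous and strictly increasing, with $\Theta(0)=0$ and $\Theta(Y)\leq\frac12$. Let $t$ minimize the lower semicontinuous function $t+\Theta(y(t))$ on $[0,\frac12]$, and write $y:=y(t)$. Comparison with $t=0$ gives $t+\Theta(y)\leq\frac12$.

Suppose that $y>0$. Put $\tau:=\theta^{1/p}$ and $h:=\Theta(y)-\Theta(\tau y)>0$. Then $t+h\leq\frac12$, and minimality gives $\Theta(y(t+h))\geq\Theta(y)-h=\Theta(\tau y)$. Hence $y(t+h)\geq\tau y$, so \eqref{eq:compare2} holds for $A=A_t$ and $A'=A_{t+h}$. The two terms of $\Theta$ give the two bounds
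\[
h\geq\tfrac14(1-\tau^\alpha)(y/Y)^\alpha\qquad\mbox{and}\qquad Ph\geq\tfrac14(1-\tau)\,\delta y\,\Psi(\delta y).
\]
On $D$ we have $w_t>MPh$. By the second bound, we can fix $M=M(n,p,q,L,Q)$ so large that \eqref{eq:level} yields $|D|\leq\sigma(\delta y)$. Then $c_2\,\omega(|D|)\leq c_2\delta^py^p=\frac12y^p$. Now \eqref{eq:compare2} and the first bound give
\[
y^p\leq ch^{-2q}a^{q\e}y^q\leq ca^{q\e}Y^{q-p}y^p\leq c\,c_*\,y^p,
\]
which is impossible if $c_*$ is small. Thus $y=0$, so $w_t=0$ in $B_{1-t}$ and $u\leq k+MP$ in $B_{1/2}$. The claim follows from \eqref{eq:Psi}.

\step 2 The a priori estimate.

Let $\e>0$, $p<n$ and $U:=\|u\|_{W^{1,p}(B_2)}$. We may assume $U>0$. For $\gamma\in(0,1]$ fixed below, put
\[
a:=\min\bigl\{\tfrac12|B_{1/2}|,\ (\gamma U^{p-q})^{\frac1{q\e}},\ \sigma(U)\bigr\},\qquad k:=c_1\psi(a)U.
\]
By \eqref{eq:level}, $|B_2\cap\{u>k\}|\leq a$. Let $Z(r):=\int_{B_r\cap\{u>k\}}F$. The continuous function $(2-r)^{2q}Z(r)$ attains its maximum over $[1,2]$ at some $r<2$. For $h:=(1-\theta^{1/(2q)})(2-r)$, maximality gives $Z(r)\geq\theta Z(r+h)$. Hence \eqref{eq:compare2} applies with $k'=k$, and
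\[
Z(1)\leq(2-r)^{2q}Z(r+h)\leq c\bigl(a^{q\e}U^q+\omega(a)\bigr)\leq c_3U^p,
\]
where $c_3$ does not depend on $\gamma$. So \eqref{eq:small} holds with $Y=c_3^{1/p}U$ once we fix $\gamma=\gamma(n,p,q,L,Q)$ small enough. By the definition of $a$ we have $k\leq c(U+U^{1+\beta}+U\Psi(U))$. Step~1 and \eqref{eq:Psi} now yield
\[
u\leq c\bigl(U+U^{1+\beta}+\|b\|_{L^{n,1}(B_2)}\bigr)\qquad\mbox{in $B_{1/2}$}.
\]
To obtain \eqref{est:T1}, apply this to $\pm u(x+\rho\,\cdot)/\rho$ with $\rho=R/4$ and $x\in B_{R/2}(x_0)$. These functions have $W^{1,p}(B_2)$-norm at most $cU_R$, and $\|b(x+\rho\,\cdot)\|_{L^{n,1}(B_2)}\leq\rho^{-1}\|b\|_{L^{n,1}(B_R(x_0))}$.
\end{proof}

\appendix
\section{Closed supports}

Suppose that $\supp\varphi$ in Definition~\ref{def} means the closed support, which may exceed $\{\varphi\neq0\}$ by a set of positive measure. Only \eqref{eq:test} needs a new justification. We keep the notation of Lemma~\ref{L:compare} and its proof, and write $D_0:=B_{r+h}\setminus D$.

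Fix $\delta\in(0,\frac12)$. Since $\nabla w=0$ almost everywhere in $D_0$, almost every point of $D_0$ is the centre of arbitrarily small balls in $B_{r+h}$ on which the mean of $\chi_D+|\nabla w|^p$ is at most $\delta^{3p}$. By Vitali's theorem, finitely many disjoint such balls $B_{s_i}(x_i)$ cover $D_0$ up to measure $\delta$. Apply \eqref{sob:ball} and Lemma~\ref{L:cutoff}, with $m=p$ and radii $1-\delta<1$, to $w(x_i+s_i\,\cdot)/s_i$. Scaling back, we get Lipschitz functions $\eta_i$ with values in $[0,1]$, equal to $1$ in $B_{(1-\delta)s_i}(x_i)$ and to $0$ outside $B_{s_i}(x_i)$, such that
\[
\sum_i\int w^q|\nabla\eta_i|^q\leq c\,\delta^{-2q}\delta^{3q}\sum_is_i^n\leq c\delta.
\]
Let $\tilde\eta:=\min\{\eta,1-\sum_i\eta_i\}$ and $\tilde\varphi:=-\tilde\eta^qw$. The set
\[
T:=\Bigl(D_0\setminus\bigcup_iB_{(1-\delta)s_i}(x_i)\Bigr)\cup\Bigl(D\cap\bigcup_iB_{s_i}(x_i)\Bigr)
\]
has measure at most $c\delta$. Up to null sets, the closed support of $\tilde\varphi$ lies in $D\cup T$ and contains $A'\setminus T$, where $\tilde\eta=1$. On $\{\tilde\varphi\neq0\}\subset D$ we have \eqref{eq:convex} for $\tilde\varphi$ and $\tilde\eta$, and elsewhere $f(x,\nabla(u+\tilde\varphi))=F$ almost everywhere. Also $|\nabla\tilde\eta|^q\leq|\nabla\eta|^q+\sum_i|\nabla\eta_i|^q$. Testing with $\tilde\varphi$ therefore gives \eqref{eq:test} with the additional term $(Q+1)\int_TF+c\delta$ on the right-hand side. This term tends to zero as $\delta\to0$.

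\end{document}
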